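# Realizability helps: separating order types from abstract order types

Claude

*Autonomous unpublished manuscript*

## Abstract

Felsner and Pilz showed that a planar ham-sandwich cut can be found in linear time from sidedness queries alone, even in an abstract order type. They pointed out that no reasonable problem was known to be asymptotically easier for point sets than for abstract order types. We give such problems, with both sides restricted to the same queries.

The ham-sandwich problem is itself an example in every fixed dimension $d\ge4$. Point sets need only $O(n^{2-1/d}\log n)$ queries, whereas abstract order types need $\Omega(n^{d-2})$. We also prove separations in running time, for estimating the crossing number in the plane and the linking number in 3-space.

## 1. Introduction

The *order type* of a point set in general position in $\mathbb R^d$ records the orientation of every $(d+1)$-tuple. A *sidedness query* asks for one orientation. An *abstract order type* is an assignment of orientations that obeys the oriented matroid axioms. It is *realizable* if it comes from a point set.

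Can an algorithm profit from knowing that its input is realizable? Felsner and Pilz [14], referring to Erickson [12, p. 29], wrote:

> There appears to be no known reasonable algorithmic problem that can be formulated for both order types and abstract order types such that there is an algorithm for order types that is asymptotically faster than any possible algorithm for abstract order types.

They proved that the planar ham-sandwich problem is not an example. We give three examples.

### Previous results

*Separations.* Steiger and Streinu [26] proved a gap of $O(n^2)$ against $\Omega(n^2\log n)$ comparisons for sorting the vertices of line and pseudoline arrangements by $x$-coordinate. That order is not determined by the order type. Cardinal et al. [8] proved a gap in space, for data structures that store an order type.

Algorithms that read coordinates can beat sidedness lower bounds, as the recent subquadratic algorithms for 3SUM show [2]. This does not isolate the effect of realizability, since detecting collinear triples needs $\Omega(n^2)$ sidedness queries even for point sets [13].

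*Ham-sandwich cuts.* For fixed $d\ge3$, the best known algorithm is that of Lo, Matoušek and Steiger [21]; see [4]. It reads coordinates and takes time $O(n^{d-1-\alpha_d})$ for a small $\alpha_d>0$. It constructs median levels in $\mathbb R^{d-1}$, so $n^{d-2}$ is the natural limit of the method. We know of no better decision-tree bound, and of no superlinear query lower bound in fixed dimension. For variable $d$ the problem is PPA-complete [15], and a decision variant is W[1]-hard [19].

### New results

All algorithms below access the input only through sidedness queries.

**Theorem 1 (ham-sandwich cuts).**

(a) A ham-sandwich cut of $n$ points in general position in $\mathbb R^d$ can be found deterministically with $O(d^2n^2\log n)$ queries. For fixed $d\ge2$, $O(n^{2-1/d}\log n)$ queries suffice.

(b) For fixed $d\ge3$, every randomized algorithm that finds ham-sandwich cuts in $d$-dimensional abstract order types needs $\Omega(n^{d-2})$ queries.

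Thus the exponent stays below 2 for point sets and grows without bound for abstract order types. In particular, the theorem of Felsner and Pilz fails in every dimension $d\ge4$.

The *crossing number* $\operatorname{cr}(\chi)$ of a planar order type $\chi$ is the number of 4-subsets in convex position. Equivalently, it is the number of crossings in the complete geometric graph. It can be computed in $O(n^2)$ time [25].

**Theorem 2 (running time in the plane).** Fix a sufficiently small $\varepsilon>0$, and consider estimating $\operatorname{cr}(\chi)$ within $\pm\varepsilon n^2$.

(a) Abstract order types require $\Omega(n^2)$ queries.

(b) For point sets there is a randomized algorithm that makes $O(n^{7/4}\log n)$ queries, and one that runs in total time $O(n^2/(\log n)^{1/50})$.

In 3-space the gap in running time is polynomial. Let $4n$ points span red lines $p_ip_i'$ and blue lines $q_jq_j'$, for $i,j\in[n]$. The *linking number* of the two families is $\sum_{i,j}\chi(p_i,p_i',q_j,q_j')$.

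**Theorem 3 (running time in 3-space).** Fix a sufficiently small $\varepsilon>0$. Estimating the linking number within $\pm\varepsilon n$ requires $\Omega(n^2)$ queries for abstract order types. For point sets it can be done in randomized time $O(n^{11/6}\log n)$.

Theorem 1(a) and the $n^{7/4}$ bound count queries only, and the computation between queries is exponential. We do not improve the running time for ham-sandwich cuts.

*Borrowed ideas.* Theorem 1(a) uses halving [16, 20] together with certificates, as in exact learning [18]. The additional observation is that a strong majority vote of order types is an oriented matroid, so the Borsuk–Ulam theorem applies to it. Theorem 1(b) reduces from a theorem of Chen and Teng [9]; encoding fixed-point problems as bisection problems is in the spirit of [15]. Theorem 2(b) uses the Occam bound [6] and, like [8], tabulates small cells of an arrangement.

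## 2. Preliminaries

A *$d$-chirotope* on a finite set $E$ is a uniform oriented matroid of rank $d+1$. Explicitly, it is an alternating map $\chi:E^{d+1}\to\{0,\pm1\}$, nonzero exactly on tuples of distinct elements, that satisfies the following condition.

**(C)** For every $(d-1)$-tuple $F$ of distinct elements there are vectors $z_a\in\mathbb R^2$, $a\notin F$, with $\chi(F,a,b)=\operatorname{sgn}\det(z_a,z_b)$.

Condition (C) is equivalent to the three-term Grassmann–Plücker relations [5, §3.6]. Each relation constrains six values of $\chi$ on $d+3$ elements.

An *abstract order type* is an acyclic chirotope, meaning that its restriction to any $d+2$ elements is the order type of a point set. We use four standard facts.

- **(F1)** There are $2^{O(d^2n\log n)}$ realizable order types on $n$ labelled points [17, 3].
- **(F2)** For fixed $F$, all values $\chi(F,\cdot,\cdot)$ on $m$ elements can be found with $O(m\log m)$ queries. Negate some of the $z_a$ so that all lie in a half-plane, and sort by angle.
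- **(F3)** A $d$-chirotope on $d+3$ elements is the determinant sign map of vectors in $\mathbb R^{d+1}$, because its dual has rank 2.
- **(F4)** The order complex of the nonzero covectors of a $d$-chirotope is a $d$-sphere [5, §4.3]. A nonzero covector has at most $d$ zeros. If it has a set $H$ of $d$ zeros, it is $\pm\chi(H,\cdot)$.

Running times refer to a word RAM on which a query or a uniform random choice takes constant time. Randomized algorithms must succeed with probability at least $2/3$. Cost means expected cost on the worst input of size at most $n$.

Let $E$ be partitioned into nonempty colour classes $E_1,\dots,E_d$. A *ham-sandwich cut* is a $d$-tuple $H$ of distinct elements such that, for every $i$, each of the signs $+$ and $-$ occurs at most $|E_i|/2$ times among the values $\chi(H,e)$, $e\in E_i$.

The next lemma is the usual topological argument; see [7] for a related result.

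**Lemma 4.** Every coloured $d$-chirotope, acyclic or not, has a ham-sandwich cut.

*Proof.* Obtain a set $E_i'\subseteq E_i$ of odd size by dropping at most one element. Map each nonzero covector $X$ to
$$f(X)=\Big(\sum_{e\in E_i'}X_e\Big)_{i\in[d]},$$
and extend affinely over the order complex. The involution $X\mapsto-X$ acts freely on this sphere, and $f$ is odd. By the Borsuk–Ulam theorem for free involutions [23], some chain $X^0<\dots<X^j$ satisfies $0\in\operatorname{conv}\{f(X^0),\dots,f(X^j)\}$.

Suppose $X^0$ had the same nonzero sign on more than half of $E_i'$. Then $f_i$ would have that sign along the whole chain, which is impossible. So each sign occurs at most $(|E_i'|-1)/2$ times on $E_i'$, and hence at most $|E_i|/2$ times on $E_i$. In particular $X^0$ has a zero in every class. By (F4) it equals $\pm\chi(H,\cdot)$, and $H$ is a cut. ∎

## 3. Cuts of point sets: proof of Theorem 1(a)

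Let $\chi$ be the input. Maintain the set $V$ of all realizable order types consistent with the answers so far, so that always $\chi\in V$. Repeat the following round.

1. If some tuple receives each sign from at least $|V|/7$ members of $V$, query it and end the round.
2. Otherwise let $\mu$ give every tuple its majority sign. Choose a ham-sandwich cut $H$ of $\mu$ and query $\chi(H,e)$ for all $e$. If all answers agree with $\mu$, output $H$.

In step 2, $\mu$ is alternating. On any one tuple, fewer than $|V|/7$ members of $V$ disagree with $\mu$. So on any six tuples, some member of $V$ agrees with $\mu$. Hence $\mu$ satisfies every three-term relation and is a chirotope. It need not be realizable, but Lemma 4 still provides $H$.

Any output is a cut of $\chi$. A round without output shrinks $V$ to at most $6/7$ of its size. By (F1) there are $O(d^2n\log n)$ rounds, each with at most $n$ queries. This proves the first bound.

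For fixed $d$, the check in step 2 can be made cheaper.

**Lemma 5.** Let $\mu$ be a $d$-chirotope on $E$, let $G\subseteq E$, and let $H$ be a $d$-tuple of distinct elements, $j$ of which lie outside $G$. Suppose $\mu(H,\cdot)$ is constant on $S\subseteq G\setminus H$. Then there is a set $Q$ of at most $2^{j+1}-2$ tuples with the following property. Every chirotope $\chi$ that agrees with $\mu$ on $Q$ and on $G^{d+1}$ satisfies $\chi(H,s)=\mu(H,s)$ for all $s\in S$.

*Proof.* We use induction on $j$. The case $j=0$ is trivial, and so is the case $|S|\le1$. Otherwise reorder $H$ as $(F,h)$ with $h\notin G$, and take vectors $z_a$ for $\mu(F,\cdot,\cdot)$ as in (C).

The vectors $z_s$, $s\in S$, lie in an open half-plane. Let $u$ and $w$ be the first and last of them in counterclockwise order. Then $\mu(F,u,\cdot)$ is positive on $S\setminus\{u\}$, and $\mu(F,w,\cdot)$ is negative on $S\setminus\{w\}$. Apply the induction hypothesis to these two statements. Let $Q$ consist of the two resulting sets and the tuples $(H,u)$ and $(H,w)$. Its size is at most $2(2^j-2)+2$.

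Now let $\chi$ be as in the statement, with vectors $y_a$ for $\chi(F,\cdot,\cdot)$. For $s\in S\setminus\{u,w\}$, the determinants $\det(y_u,y_w)$, $\det(y_u,y_s)$ and $\det(y_s,y_w)$ are positive. By Cramer's rule, $y_s$ is a positive combination of $y_u$ and $y_w$. So $\chi(H,s)$ equals the common value of $\chi(H,u)$ and $\chi(H,w)$, as required. ∎

Split $E$ into $O(n/b)$ groups of size at most $b=\lceil n^{1/d}\rceil$. Before the first round, learn the order type of every group. By (F2) this takes $O((n/b)\,b^d\log n)=O(n^{2-1/d}\log n)$ queries. From then on, $\mu$ and $\chi$ agree inside every group.

In step 2, apply Lemma 5 to each group and each side of $H$, and query only the resulting $O(n/b)$ tuples. If all answers agree with $\mu$, then $\chi(H,\cdot)=\mu(H,\cdot)$. Otherwise $V$ shrinks as before. The $O(n\log n)$ rounds cost $O(n^{2-1/d}\log n)$ queries in total. ∎

## 4. Cuts of abstract order types: proof of Theorem 1(b)

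Put $k=d-1\ge2$. Throughout, $\|\cdot\|$ is the maximum norm, and constants may depend on $k$.

A *discrete Brouwer function* is a map $f:[m]^k\to\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_k\}$ such that

- $z+f(z)\in[m]^k$ for all $z$, and
- $\|f(z)-f(z')\|\le1$ whenever $\|z-z'\|\le1$.

Every such function has a zero.

**Theorem (Chen and Teng [9, Theorem 2.2]).** For fixed $k$, a randomized algorithm that finds a zero of a discrete Brouwer function needs $\Omega(m^{k-1})$ evaluations of $f$ in expectation, in the worst case.

We encode $f$ in $O(m)$ slightly bent hyperplanes, so that each sidedness query depends on only $O(1)$ values of $f$.

### 4.1 Bending parallel hyperplanes

**Lemma 6.** Let $\lambda_1,\dots,\lambda_s$, with $s\ge k$, be linear forms on $\mathbb R^k$, any $k$ of which are independent. There is a constant $K$, depending only on these forms, for which the following holds.

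Let $\mathcal G$ be a finite set of tuples $\gamma=(\gamma_1,\dots,\gamma_s)$ of compactly supported $\frac1{2K}$-Lipschitz functions $\mathbb R^k\to\mathbb R$. Let each element $e$ of a finite set have a *type* $\tau(e)\in[s]$ and real numbers $a_e$ and $\alpha_e\neq0$. Then for every $\delta>0$ there are affine functions $p_e$ with $|p_e(x)|\le\delta(1+\|x\|)$ such that, for all $\gamma\in\mathcal G$, the functions
$$h_e=\alpha_e\big(\lambda_{\tau(e)}+\gamma_{\tau(e)}-a_e\big)+p_e$$
have these properties.

(i) For every $k$-tuple $H$ of distinct elements, the functions $h_e$, $e\in H$, have a unique common zero $v_H$. It is within distance $K\max_\tau\sup|\gamma_\tau|$ of a point $v_H^0$ that does not depend on $\gamma$.

(ii) For suitable signs $\sigma_H$ independent of $\gamma$, the map $\psi(H,e)=\sigma_H\operatorname{sgn}h_e(v_H)$ is a $k$-chirotope.

*Proof.* Scaling $h_e$ by a positive number changes nothing. Negating it reorients $e$, which preserves (C). So we may assume $\alpha_e=1$.

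Let $K$ be twice the largest operator norm of the inverse of a matrix whose rows are $k$ of the forms. Let $D$ be a closed ball containing all supports. We choose affine functions $h_e^0=\lambda_{\tau(e)}-a_e+p_e$, with linear parts $u_e$, in two steps. First move the constant terms slightly to make them distinct. Then perturb the linear parts generically by a much smaller amount. This ensures:

1. Any $k$ of the $u_e$ are independent.
2. If $e\ne e'$ have the same type, then $h_e^0-h_{e'}^0$ has no zero in $D$.
3. Any $k\times k$ matrix whose rows are forms $u_e$ or $\lambda_\tau$ of distinct types has an inverse of norm at most $K$.

Let $v_H^0$ be the common zero of the $h^0_e$, $e\in H$, and put $\sigma_H=\operatorname{sgn}\det(u_H)$.

*Vertices.* If the types in $H$ are distinct, the equation $h_H(x)=0$ reads $x=v_H^0-u_H^{-1}\gamma_H(x)$. The right side is a contraction, which gives (i). If $H$ repeats a type, then by property 2 all zeros of $h_H$ and of $h^0_H$ lie outside $D$. There the two maps coincide, so $v_H=v_H^0$.

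For $e\notin H$, the point $v_H$ does not depend on the constant term of $h_e$. As $\mathcal G$ is finite, a further generic small change of the constant terms makes $h_e(v_H)\neq0$ for all $\gamma$, $H$ and $e\notin H$. Properties 1–3 persist.

*Lines.* Fix a $(k-1)$-tuple $F$ of distinct elements. We claim that $\{h_F=0\}$ is a continuous injective curve $c(t)$, $t\in\mathbb R$, that agrees for large $|t|$ with an affine parametrization of the line $\{h_F^0=0\}$.

If $F$ repeats a type, both sets miss $D$ and are equal. Otherwise pick a type $\tau$ missing from $F$. The contraction argument shows that $(h_F,\lambda_\tau)$ is a homeomorphism of $\mathbb R^k$. Parametrize both sets by $t=\lambda_\tau$. For large $|t|$ the point on the straight line is outside $D$, so it is also the point on the curve. This proves the claim.

Reversing $t$ if necessary, we may assume that for every $e\notin F$ the sign of $h_e(c(t))$ is $\pm\sigma_{(F,e)}$ as $t\to\pm\infty$. By (i), $h_e\circ c$ has exactly one zero $t_e$. Hence $\operatorname{sgn}h_e(c(t))=\sigma_{(F,e)}\operatorname{sgn}(t-t_e)$, and so
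$$\psi(F,e,e')=\sigma_{(F,e)}\,\sigma_{(F,e')}\operatorname{sgn}(t_e-t_{e'}).$$
This is (C), with $z_e=\sigma_{(F,e)}\,(t_e,1)$. It also shows that $\psi$ is antisymmetric in its last two arguments. By definition $\psi$ is alternating in its first $k$ arguments, so it is alternating. ∎

### 4.2 Encoding a Brouwer function

We use the $2k$ forms $x_1,\dots,x_k$ and $\ell_i=\sum_jc_{ij}x_j$, $i\in[k]$, where $c_{ij}=1/(i+j)$. Every square submatrix of this Cauchy matrix is nonsingular, so any $k$ of the forms are independent. Take $K$ from Lemma 6 and set
$$A=3k^2,\qquad L=\lceil 4kAK\rceil+A,\qquad M=(m+1)L,\qquad N=kM.$$

Extend $f$ to $\{0,\dots,m+1\}^k$ by copying the value at the nearest point of $[m]^k$. Extend it by zero to the rest of $\mathbb Z^k$. Let $\tilde f$ be the multilinear interpolation, and put $g(x)=A\tilde f(x/L)$. Each coordinate $g_i$ is compactly supported and bounded by $A$. Its Lipschitz constant is at most $2kA/L\le1/(2K)$.

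For $x\in(0,M)^k$ we have two further properties.

- **(G1)** If $x_i<1$ then $g_i(x)\ge0$. If $x_i>M-1$ then $g_i(x)\le0$.
- **(G2)** If $\sum_i|g_i(x)|<A$, then $f$ vanishes at a corner of a unit grid cube containing $x/L$.

Property (G1) follows from $z+f(z)\in[m]^k$. For (G2), no two corners of a cube carry opposite unit vectors. So if no corner value is zero, every convex combination of the corner values has $\ell_1$-norm 1.

The *ruler* of a function $\phi$ is the family of $2N+1$ functions $\phi-a$, for $a=-N,\dots,N$. Suppose that $|\phi(x)|\le N$ and that each member is perturbed at $x$ by less than $1/2$. Then
$$\text{the signs of the members at }x\text{ sum to within 2 of }2\phi(x).\tag{1}$$
Indeed, $\sum_a\operatorname{sgn}(t-a)$ is monotone in $t$, and it is within 1 of $2t$ for $|t|\le N+1$.

For $i\in[k]$, the colour class $E_i$ consists of:

- the ruler of $\ell_i+g_i$;
- the rulers of $-c_{ij}x_j$, for $j\in[k]$;
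- the *walls*: $W=(k+1)(2N+1)$ copies of $\frac12-x_i$, and $W$ copies of $M-\frac12-x_i$.

There are $\Theta(m)$ elements in total, and the walls make up two thirds of each class. Apply Lemma 6 with $\delta=1/(8M)$. The form $\ell_i$ is bent by $g_i$, the forms $x_j$ are not bent, and $\mathcal G$ ranges over all choices of $f$. We obtain a $k$-chirotope $\psi_f$.

By Lemma 6(i), $v_H$ is the unique zero of $h_H$ in a known cube of radius $KA$. On that cube, $g$ depends on $O(1)$ values of $f$. Therefore **$v_H$ and $\psi_f(H,e)$ can be determined with $O(1)$ evaluations of $f$.**

**Lemma 7.** From any ham-sandwich cut $H$ of $\psi_f$, a zero of $f$ can be found with $O(1)$ evaluations.

*Proof.* Let $v=v_H$. Since $H$ is a cut, the walls of one colour cannot all have the same nonzero sign at $v$.

Suppose $|v_i|=\|v\|>2M$. Then the unperturbed walls of colour $i$ have a common sign and absolute value greater than $\|v\|/2>\delta(1+\|v\|)$. This is impossible, so $\|v\|\le2M$. Hence all perturbations at $v$ are smaller than $1/2$. The walls now also exclude $v_i\le0$ and $v_i\ge M$, so $v\in(0,M)^k$.

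Let $w_i$ be the sum of the signs of the walls of colour $i$ at $v$. Then $w_i\ge0$ if $v_i<1$, and $w_i\le0$ if $v_i>M-1$, and $w_i=0$ otherwise. By (G1), $w_ig_i(v)\ge0$ in all cases.

At most $k$ elements vanish at $v$ and $H$ is a cut, so the signs in $E_i$ sum to at most $k$ in absolute value. The choice of $N$ makes (1) applicable to all $k+1$ rulers. Their contribution is therefore within $2(k+1)$ of
$$2\Big(\ell_i(v)+g_i(v)-\sum_jc_{ij}v_j\Big)=2g_i(v).$$
It follows that $2|g_i(v)|\le|2g_i(v)+w_i|\le3k+2$. Summing over $i$ gives $\sum_i|g_i(v)|<A$. By (G2), the extended function vanishes at one of $2^k$ known points of $\{0,\dots,m+1\}^k$. The nearest point of $[m]^k$ is a zero of $f$. ∎

### 4.3 Making the instance acyclic

The chirotope $\psi_f$ need not be acyclic, so we lift it by one dimension. Order its elements, and add a new smallest element $o$ that forms colour class $d$ by itself. For $e_0<\dots<e_d$ put
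$$\chi_f(e_0,e_1,\dots,e_d)=\psi_f(e_1,\dots,e_d),$$
and extend this to an alternating map.

Consider any elements $e_0<\dots<e_{d+2}$. By (F3), the restriction of $\psi_f$ to the last $d+2=k+3$ of them is realized by vectors $y_1,\dots,y_{d+2}\in\mathbb R^d$. Put $y_0=0$ and choose $t_0\gg t_1\gg\dots\gg t_{d+2}>0$. Expanding determinants along the first coordinate shows that the vectors $(t_j,y_j)$ realize $\chi_f$ on these elements. Hence so do the points $y_j/t_j$.

All axioms involve at most $d+3$ elements, so $\chi_f$ is an abstract order type. Every cut of $\chi_f$ contains $o$, and $\chi_f(o,H,e)=\psi_f(H,e)$. Removing $o$ from a cut therefore gives a cut of $\psi_f$.

Suppose an algorithm finds cuts with $T$ expected queries. Simulate it on $\chi_f$, apply Lemma 7, and repeat until a zero of $f$ is found. This uses $O(T+1)$ evaluations in expectation. By the theorem of Chen and Teng, $T=\Omega(m^{k-1})=\Omega(n^{d-2})$. ∎

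## 5. Lower bounds in Theorems 2 and 3

We use the classical device of resolving degeneracies independently.

**Lemma 8.** Let $P\subset\mathbb R^d$ be finite. Suppose any $d$ points are affinely independent and no $d+2$ lie on a hyperplane. Give each affinely dependent $(d+1)$-subset an arbitrary orientation. The result is an abstract order type.

*Proof.* For fixed $F$, the vectors $z_a$ that come from $P$ are nonzero, and they are parallel only in disjoint pairs. Slightly rotating one vector of each pair gives the prescribed signs, so (C) holds. Any $d+2$ points contain at most one dependent $(d+1)$-subset. A small perturbation of these points therefore realizes the prescribed signs on them. ∎

Choose these free signs $\xi_i$ independently and uniformly. Suppose the quantity to be estimated is a constant plus $\sum_iw_i\xi_i$, where $\Omega(n^2)$ coefficients satisfy $|w_i|\ge w>0$. A query reveals at most one sign. So for a small constant $c$, after $cn^2$ queries there remain $\Omega(n^2)$ such signs that are independent and uniform given the answers.

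By the Erdős–Littlewood–Offord inequality [11], the quantity then lies in any given interval of length $\ell$ with probability $O((1+\ell/w)/n)$. For $\ell=O(\varepsilon wn)$ with $\varepsilon$ small, this is less than $1/2$. Stopping an algorithm of expected cost at most $cn^2/10$ after $cn^2$ queries loses at most $1/10$ in success probability. So error $O(\varepsilon wn)$ requires $\Omega(n^2)$ queries. It remains to give the two configurations.

**Crossing number.** Let $n=2m+1$, and take the points $(x,x^3)$ for integers $|x|\le m$. No four are collinear, and $a<b<c$ are collinear exactly when $a+b+c=0$.

Such a triple and a fourth point $x$ are in convex position exactly when $b$ is pushed off the line to the side opposite $x$. The side of $x$ is the sign of $(x-a)(x-b)(x-c)$. The numbers of points on the two sides therefore differ by
$$[(b-a-1)+(m-c)]-[(a+m)+(c-b-1)]=4b.$$
Each 4-set contains at most one collinear triple. So $\operatorname{cr}$ is an affine function of the free signs, with coefficients $\pm2b$. There are $\Omega(n^2)$ collinear triples with $m/8\le b\le m/4<c\le m/2$. Taking $w=m/4$ proves Theorem 2(a).

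**Linking number.** On the surface $z=xy$ take the red lines $\{x=i,\ z=iy\}$ and the blue lines $\{y=j,\ z=jx\}$, for $i,j\in[n]$. Choose two points on each line, one point at a time, subject to two rules:

- no line of the surface receives more than two points;
- each new point avoids every plane spanned by earlier points that does not contain its line.

Each choice excludes only finitely many positions. Three collinear points would span a line of the surface, so there are none. A plane containing one of our lines meets the surface in at most two lines, so it contains at most four points. Any other plane contains at most three, by the second rule.

So Lemma 8 applies. Every red line meets every blue line, and the linking number is a sum of $n^2$ free signs. Taking $w=1$ proves the lower bound in Theorem 3. ∎

## 6. The algorithm for Theorem 3

Let $X_{ij}=\chi(p_i,p_i',q_j,q_j')$. For a point set, Laplace expansion gives $X_{ij}=\operatorname{sgn}\langle P_i,Q_j\rangle$, with Plücker vectors $P_i,Q_j\in\mathbb R^6$. The algorithm does not need to know these vectors.

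Read $t=\lceil n^{1/6}\rceil$ independent random columns of $X$, and group the rows by their pattern on these columns. There are $O(t^5)$ groups, since $t$ hyperplanes through the origin cut $\mathbb R^6$ into $O(t^5)$ cells. Read one representative row of each group in full. Let $\tilde X$ be the implicit matrix in which every row is replaced by its representative. We obtain the sum of its entries in time $O(t^5n)$.

Put $\eta=3\ln n/t$. Two rows that differ in more than $\eta n$ places fall in the same group with probability at most $n^{-3}$. So with probability at least $1-1/n$, the matrices $X$ and $\tilde X$ differ in at most $\eta n^2$ entries.

Estimate the sum of the entries of $X-\tilde X$ from $q$ random entries. The variance is at most $4\eta n^4/q$. By Chebyshev's inequality, $q=O(\eta n^2/\varepsilon^2)$ suffices. The total time is $O(n^{11/6}\log n)$. ∎

## 7. The algorithms for Theorem 2(b)

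Let $s(a,b)=\sum_c\chi(a,b,c)$. The line $ab$ separates $((n-2)^2-s(a,b)^2)/4$ pairs of other points. A convex 4-set accounts for two such separations, and any other 4-set for three. This gives the known identity [22, 1]
$$\operatorname{cr}(\chi)=3\binom n4-\frac{(n-2)^2}4\binom n2+\frac Z4,\qquad Z=\sum_{a<b}s(a,b)^2.$$
So it suffices to estimate $Z$ within $\pm\varepsilon n^2$.

### 7.1 Linear statistics

**Lemma 9.** Fix $\theta\ge1$. Let $\chi$ be a realizable planar order type on $m\ge3$ points, and let $T(\chi)=\sum_{a<b<c}w_{abc}\,\chi(a,b,c)$ with known weights $|w_{abc}|\le1$. An unbiased estimate of $T(\chi)$ with variance at most $m^2/\theta^2$ can be obtained with $O(m^{7/4}\log m)$ queries and random choices in expectation, and $O(m^3)$ in the worst case.

*Proof.* There are three phases.

*Phase 1.* Choose a random set $R$ of $r=\lceil m^{3/4}\rceil$ points. By (F2), we learn all triples that meet $R$ with $O(rm\log m)$ queries. Let $V$ be the set of realizable order types consistent with the answers. Let $U$ be the set of triples on which $V$ is not unanimous.

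Take $a,p,q\notin R$, and consider the cyclic order of the lines through $a$. Suppose $ap$ and $aq$ are separated by lines $ax$ and $ax'$ with $x,x'\in R$. In the basis $x-a,\ x'-a$, the vectors $p-a$ and $q-a$ then lie in known adjacent quadrants. This determines $\chi(a,p,q)$.

So $\{a,p,q\}\in U$ only if $ap$ and $aq$ are neighbours among the $r+2$ lines from $a$ to $R\cup\{p,q\}$. For random $R,a,p,q$, this has probability $2/(r+1)$ by symmetry. Hence $\mathbb E|U|=O(m^{9/4})$. If $U$ is empty, output the exact value.

*Phase 2.* Let $t=\lceil c_0\theta|U|\sqrt{(\log m)/m}\,\rceil$, where $c_0$ is a large constant. Query $t$ independent uniform triples from $U$, and choose any $\mu\in V$ consistent with the answers. Let $\eta$ be the fraction of $U$ on which $\mu\ne\chi$. A union bound gives $\Pr[\eta>x]\le|V|e^{-xt}$. So, given $R$, (F1) yields
$$\mathbb E\eta\le(1+\ln|V|)/t=O(m\log m/t).$$

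*Phase 3.* Query $t$ fresh uniform triples $\tau_1,\dots,\tau_t\in U$, and output
$$T(\mu)+\frac{|U|}t\sum_iw_{\tau_i}\big(\chi(\tau_i)-\mu(\tau_i)\big).$$
Given the first two phases, this has mean $T(\chi)$ and variance at most $4|U|^2\eta/t$. Averaging over Phase 2 gives $O(|U|^2m\log m/t^2)$, which is at most $m^2/\theta^2$ for large $c_0$. Finally, $\mathbb Et=O(m^{7/4}\sqrt{\log m})$, and always $t=O(m^3)$. ∎

### 7.2 The query bound

Run Phase 1 on all $n$ points, and let $\tilde s$ be the function $s$ of an arbitrary member of $V$. Put $\Delta=\lceil4n^{1/4}\ln n\rceil$. With probability $1-o(1)$, around every $a\notin R$, any $\Delta$ consecutive lines to other points include a line to a point of $R$. In that event every pair lies in at most $\Delta$ triples of $U$. If some pair lies in more, give up.

Now $|s-\tilde s|\le2\Delta$, and any value $s(a,b)$ can be found with $\Delta$ queries. Write
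$$Z=2\sum\tilde s\,s-\sum\tilde s^2+\sum(s-\tilde s)^2.$$
The first term is a linear statistic with weights at most $6n$ in absolute value. Lemma 9 estimates it with standard deviation at most $6n^2/\theta$. The second term is known. Sampling $\theta^2\Delta^4$ pairs estimates the third with standard deviation $O(n^2/\theta)$, using $O(\Delta^5)=o(n^{7/4})$ queries. With $\theta$ a large multiple of $1/\varepsilon$, Chebyshev's inequality gives the first claim of Theorem 2(b).

### 7.3 The time bound

We apply Lemma 9 to many tiny subproblems, for which all computation can be tabulated in advance.

**The dual arrangement.** Represent a point $a$ by the great circle $\{y\in S^2:\langle y,(1,a)\rangle=0\}$, directed so that its positive side is on the left. Let $v_{ab}$ be the vertex where circle $a$ passes from the positive to the negative side of circle $b$. Then $\chi(a,b,c)$ is the side of $c$ that contains $v_{ab}$. With $s(v_{ab})=s(a,b)$ we have $2Z=\sum_vs(v)^2$. The value of $s$ can be updated from a vertex to the next one on a circle with $O(1)$ queries.

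Put
$$\beta=\lfloor(\log n)^{1/12}\rfloor,\qquad B=\beta^3,\qquad r=\lceil n/\beta\rceil.$$
Let $\mathcal A$ be the arrangement of a random set $R$ of $r$ circles. It cuts each other circle into $2r$ *chords*. Let $m_C$ be the number of chords in a cell $C$, so that $\sum_Cm_C\le2nr$. For an edge of $\mathcal A$ or a chord, let $x$ be the number of vertices of the full arrangement in its interior. We claim that
$$\mathbb E\sum_{\rm edges}(1+x)^3=O(r^2\beta^3),\quad\ \mathbb E\sum_{\rm chords}(1+x)^3=O(nr\beta^3),\quad\ \mathbb E\sum_Cm_C^2=O(n^2).\tag{2}$$

The first two bounds hold because, along a given circle, the $j$ crossings that follow a crossing with $R$ all avoid $R$ with probability $e^{-\Omega(j/\beta)}$.

For the third, take a random pair of distinct circles $c,c'\notin R$. Every cell of $\mathcal A$ crossed by both contains a cell of the arrangement of $R\cup\{c,c'\}$ that has an edge on each. By the zone theorem [10], the squared numbers of sides of the cells of that arrangement sum to $O(r^2)$. The pair $c,c'$ is uniform among its $r+2$ circles, so the expected number of such cells is $O(1)$. Summing over pairs gives $\mathbb E\sum_Cm_C(m_C-1)=O(n^2)$, which proves (2).

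**Step 1: cell boundaries.** Build $\mathcal A$ and trace every other circle through it by the incremental method of [10]. This takes time $O(nr)$. It needs only sidedness queries, because a circle crosses an edge exactly when it separates the endpoints.

Sort the crossings on each edge, at $O(1)$ queries per comparison. Sorting $x$ items costs $O((1+x)^{3/2})$. By Cauchy–Schwarz and (2), the expected total is $O(r^2\beta^{3/2})=O(n^2/\sqrt\beta)$.

Walk along the circles of $R$ to compute $s$ at all their vertices. For each cell $C$, record its *boundary word*, the cyclic sequence of starts and ends of its directed chords. Also compute $s_C$, the sum of the signs on $C$ of all circles that do not cross $C$. This takes time $O(1+m_C)$ from the value of $s$ at a corner. It remains to handle the vertices inside cells.

**Step 2: cells with $m_C>B$.** These are treated exactly. Two chords cross exactly when their endpoints interleave. Scan the boundary word, keeping the chords seen exactly once in a linked list in order of appearance. When a chord appears again, it crosses the chords after it in the list; report these and delete it. This lists all crossings in time linear in $m_C$ plus their number. Sort the crossings along each chord, and walk along the chord to compute $s$.

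By (2), the expected number of chords in these cells is $O(n^2/B)$. By Cauchy–Schwarz and (2) again, the expected time is
$$O\Big(\sqrt{(n^2/B)\cdot nr\beta^3}\Big)=O(n^2/\sqrt\beta).$$

**Step 3: cells with $m_C\le B$.** For a vertex $v$ inside $C$, write $s(v)=s_C+t(v)$, where $t(v)$ sums over the circles crossing $C$. The cell contributes
$$N_Cs_C^2+2s_CT_C+\sum_{v\in C}t(v)^2,\qquad T_C=\sum_{v\in C}t(v),\tag{3}$$
where $N_C$ is the number of vertices inside $C$.

The boundary word determines the ordered pairs $(a,b)$ with $v_{ab}\in C$. So it determines $N_C$. It also expresses $T_C$ as a linear statistic, with weights at most 3 in absolute value, of the order type of the $m_C$ points whose circles cross $C$. If $m_C<3$, then $T_C=0$.

For every boundary word with at most $B$ chords, precompute $N_C$ and the full decision tree of Lemma 9, with nodes for queries and for random choices. There are $2^{O(B\log B)}$ words, and each tree has depth and degree $O(B^3)$. The realizable order types on at most $B$ points can be listed in time $2^{O(B^3)}$, by testing each sign pattern with a singly exponential algorithm for the existential theory of the reals [24]. The precomputation therefore takes time $2^{O(B^3\log B)}=n^{o(1)}$. Round the outputs to multiples of $n^{-2}$, which changes the final estimate by $O(n)$.

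For each cell, look up its tree in time $O(1+m_C)$ and run it with fresh randomness. Given $R$, the estimates are independent and unbiased. The mean squared error in $\sum_C2s_CT_C$ is therefore
$$O\Big(n^2\,\mathbb E\sum_Cm_C^2/\theta^2\Big)=O(n^4/\theta^2).$$
Since $m^{7/4}\le\beta^{3/4}m+\beta^{-1/4}m^2$, the expected time is $O(n^2\beta^{-1/4}\log\beta)$ by (2).

Finally, estimate the total of the last terms in (3) by sampling $\theta^2B^4$ ordered pairs $(a,b)$. For each pair, locate $v_{ab}$ by walking along circle $a$. Record $t(v_{ab})^2\le B^2$ if the vertex is inside a cell with $m_C\le B$, and record 0 otherwise. This takes time $O(nB^4)$, and the resulting estimate has standard deviation $O(n^2/\theta)$.

With $\theta$ a large multiple of $1/\varepsilon$, Chebyshev's inequality gives the required accuracy. The total expected time is
$$O(n^2\beta^{-1/4}\log\beta)=O\big(n^2/(\log n)^{1/50}\big).$$
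This completes the proof of Theorem 2. ∎

## 8. Open problems

1. Do ham-sandwich cuts separate the two settings when $d=3$? By [14] and Theorem 1, this is the only remaining dimension for query complexity.
2. Do $n^{1+o(1)}$ sidedness queries suffice to find a ham-sandwich cut of a point set in every fixed dimension?
3. Is there a polynomial gap in running time in the plane?
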